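\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainagain}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\writhe}{\mathrm{wr}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{The crossing number bound for cables of adequate knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new proof of the theorem of Kalfagianni and McConkey that a $(p,q)$-cable of an adequate knot with $c$ crossings needs at least $q^2c+1$ crossings. A short skein argument gives the bound $q^2c$ and shows that a diagram attaining it is adequate. An Euler characteristic count on a torus then excludes such a diagram. This second step closes a gap in the original proof.
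\end{abstract}

\maketitle

\section{Introduction}

The crossing number $c(K)$ of a knot $K$ is the least number of crossings in a diagram of $K$. An old problem asks whether a satellite always has at least as many crossings as its companion. Lackenby \cite{La} proved this up to a constant factor (see also \cite{Ke}). For adequate companions, knot polynomials give much better bounds, as shown by Stong \cite{Stong}, Stoimenow \cite{Stoi} and Jim\'enez Pascual \cite{JP}. This note concerns a sharp bound for cables, stated by Kalfagianni and McConkey \cite[Theorem 1.1]{KM}.

For coprime $p,q$, let $K_{p,q}$ be the curve of class $p\cdot\text{meridian}+q\cdot\text{longitude}$ on the boundary of a tubular neighborhood of $K$. For adequate $K$, let $\writhe(K)$ be the common writhe of its adequate diagrams.

\begin{thm}\label{main}
Let $K$ be a non-trivial adequate knot and let $p,q$ be coprime integers with $|q|\geq 2$. Then $c(K_{p,q})\geq q^2\,c(K)+1$.
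\end{thm}

The two non-triviality assumptions are implicit in \cite{KM}: for $|q|\le 1$ the inequality is false, and for trivial $K$ it only says that $K_{p,q}$ is knotted. As observed there, the theorem determines some crossing numbers exactly.

\begin{cor}\label{exact}
If $K$ is a non-trivial adequate knot and $p=2\,\writhe(K)\pm1$, then $c(K_{p,2})=4\,c(K)+1$.
\end{cor}

As in \cite{KM}, the proof has two steps. The first shows that every diagram of $K_{p,q}$ has at least $q^2c(K)$ crossings, and is adequate if it has exactly that many. In \cite{KM} this is done in three ranges of $p/q$. It rests on the degree computations of Kalfagianni and Tran \cite{KT}, and on a theorem of Kalfagianni and Lee \cite{KL} proved by fusion calculus. Section 2 assumes neither result. A two-term form of the cabling formula treats all $p/q$ at once, and the estimate needed from \cite{KL} gets a half-page proof.

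The second step excludes an adequate diagram with $q^2c(K)$ crossings. The argument for it in \cite{KM} assumes that all $B$-adequate diagrams of a knot have equally many state circles. This is false, and with the correct count the contradiction obtained there disappears (Remark \ref{gap}). Section 3 gives a geometric argument instead. It is longer than the passage it replaces, so the simplification lies in the first step and the second is a repair. We know of no other complete proof of the strict inequality.

The methods of Section 3 descend from Menasco's study of surfaces in alternating link complements \cite{Me}, from Weinbaum's use of van Kampen diagrams for knot groups \cite{We}, and from the non-prime arcs of Futer, Kalfagianni and Purcell \cite{Guts}. Apart from standard facts on cable spaces, that section quotes only the essentiality and slopes of state surfaces, and the description of centralizers in $3$-manifold groups.

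Since $K_{-p,-q}$ is $K_{p,q}$ with its orientation reversed, we take $q\geq2$ throughout.

\section{Crossing numbers of cable diagrams}

\subsection{Preliminaries}
A diagram $D$ has $c_+(D)$ positive and $c_-(D)$ negative crossings, and $c(D)$ in all. Taking the $A$-resolution at every crossing produces $v_A(D)$ \emph{state circles}, joined by one \emph{segment} for each crossing. These are the vertices and edges of the graph $\mathbb{G}_A(D)$, and $D$ is \emph{$A$-adequate} if this graph has no loops. The same definitions apply to $B$, and mirroring exchanges $A$ with $B$. A diagram is \emph{adequate} if it is $A$- and $B$-adequate, and a knot is adequate if it has such a diagram. Adequate diagrams realize the crossing number \cite{Li}.

Let $\langle D\rangle_n$ be the Kauffman bracket of the blackboard $n$-parallel of $D$ with a Jones--Wenzl projector inserted. The colored Jones polynomial of the knot $K$ represented by $D$ is
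$$J_n(K)=(-1)^n\big((-1)^nA^{n^2+2n}\big)^{-\writhe(D)}\langle D\rangle_n .$$
We write $\deg$ for the top degree in $A$. The standard estimate \cite{Li, Slopes} is
\begin{equation}\label{eq:deg}
\deg J_n(K)\le 2c_-(D)\,n^2+2\big(v_A(D)-\writhe(D)\big)n,
\end{equation}
with equality if $D$ is $A$-adequate.

The cabling formula \cite{Mo, Ve} states that
$$A^{pqn(n+2)}J_n(K_{p,q})=\sum_{i=-n,\,-n+2,\dots,\,n}A^{pi(qi+2)}J_{qi}(K),\qquad\text{where } J_{-N}=-J_{N-2}.$$
Subtracting the formula for $n-2$ leaves two terms (compare \cite{FG}):
\begin{equation}\label{eq:cable}
\begin{split}
A^{pqn(n+2)}J_n(K_{p,q})&-A^{pqn(n-2)}J_{n-2}(K_{p,q})\\
&=A^{pn(qn+2)}J_{qn}(K)-A^{pn(qn-2)}J_{qn-2}(K).
\end{split}
\end{equation}

We use three facts about projectors.
\begin{itemize}
\item A projector is idempotent and kills turnbacks. It absorbs a negative curl in a band of $j$ adjacent strands at the cost of a factor $\pm A^{-j^2-2j}$ \cite{Li}.
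\item A projector is a combination of crossingless matchings with coefficients of degree at most $0$ \cite{Ar}.
\item A crossing of two $n$-strand bands, with projectors at its four ends, is a combination of crossingless diagrams indexed by $k=0,\dots,n$. In the $k$-th diagram, $n-k$ strands follow each arc of the $A$-resolution and $k$ follow each arc of the $B$-resolution. Its coefficient has degree $n^2-2k^2$. This is Yamada's formula; see \cite[Lemma 3.2]{Ha}.
\end{itemize}

\subsection{Lower bounds and the case of equality}
The following statement is due to Kalfagianni and Lee \cite{KL}. The proof below keeps one crossing unresolved, and so needs no fusion calculus.

\begin{lem}\label{drop}
If a diagram $D$ of a knot $K$ is not $A$-adequate, then for some $\epsilon>0$ we have $\deg J_n(K)\le(2c_-(D)-\epsilon)\,n^2+O(n)$.
\end{lem}

\begin{proof}
Put $c=c(D)$, and let $x$ be a crossing whose segment has both ends on one state circle $C$. Place projectors around every crossing. Expand each crossing $y\ne x$ by Yamada's formula, with index $k_y$, and then expand all projectors except the four at $x$. A non-zero term has a coefficient of degree at most $(c-1)n^2-2\sum k_y^2$. It consists of $O(n)$ trivial circles and the crossing $x$, closed up by a crossingless matching without turnbacks. For some $j$, this matching has $j$ strands joining each of the two pairs of ends that $C$ joins outside $x$, and $n-j$ strands joining each of the other two adjacent pairs.

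A band of $j$ such strands forms a negative curl, which uses $j^2$ of the $n^2$ crossings. Absorb the curl in a projector. What remains has $n^2-j^2$ crossings and $O(n)$ state circles. So the term has degree at most
$$cn^2-2\Big(j^2+\sum k_y^2\Big)+O(n).$$

Now push one of the two arcs of $C$ from $x$ to $x$ slightly off $C$, to the side away from the segment of $x$. The resulting path misses the state circles and crosses each segment at most twice, so it meets at most $4\sum k_y$ strands. It separates the two pairs of ends joined by $C$, so it meets at least $2(n-j)$ strands. Hence $j+\sum k_y\ge n/2$, and $j^2+\sum k_y^2\geq n^2/(4c)$. Thus $\deg\langle D\rangle_n\le (c-\frac1{2c})n^2+O(n)$.
\end{proof}

\begin{prop}\label{lower}
Let $D$ be an adequate diagram of $K$ and put $t=p-q\,\writhe(K)$. Every diagram $E$ of $K_{p,q}$ has $c(E)\ge q^2c(K)$. If equality holds, then $E$ is adequate and $c_\pm(E)=q^2c_\pm(D)$. If in addition $t<0$, then
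$$v_B(E)=q\,v_B(D)+(q-1)\,t.$$
\end{prop}

\begin{proof}
By \eqref{eq:deg}, both terms on the right of \eqref{eq:cable} have degree $(pq+2q^2c_-(D))n^2+O(n)$. The first degree minus the second is $4(p+2qc_-(D))n+O(1)$. Since $q\nmid p$, the leading terms do not cancel for large $n$. The left side has degree at most $(pq+2c_-(E))n^2+O(n)$. Hence $c_-(E)\ge q^2c_-(D)$, and by Lemma \ref{drop} the inequality is strict unless $E$ is $A$-adequate. Mirroring gives the same for $c_+$ and $B$. This proves the first two claims.

Suppose that equality holds and $t>0$. Then $p+2qc_-(D)=t+qc(K)>0$, so the first term dominates on each side of \eqref{eq:cable}. The coefficients of $n$ in the two degrees give
$$pq+v_A(E)-q^2\writhe(K)=p+q\,v_A(D)-q\,\writhe(K),$$
that is, $v_A(E)=q\,v_A(D)-(q-1)t$. The last claim is the mirror image of this one.
\end{proof}

\section{An obstruction to adequacy}

The remaining crossing in Theorem \ref{main} comes from the following restriction on adequate diagrams of cables.

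\begin{thm}\label{slopes}
Let $E$ be an adequate diagram of $K_{p,q}$, where $K$ is any non-trivial knot. Put $m_A=|pq+2c_-(E)|$ and $m_B=|pq-2c_+(E)|$, and suppose that both are non-zero. Then $m_B\le m_A$ or $m_B\le q\,v_B(E)$.
\end{thm}

To prove it, we map a torus into the knot exterior so that it meets the all-$A$ state surface in $m_A$ curves. We then find a loop on this torus that has few intersections with the all-$B$ state surface.

\subsection{A minimal torus}
Let $X$ be the exterior of $K_{p,q}$ and let $Y\subset X$ be the cable space. It is a Seifert fibered JSJ piece of $X$ with non-abelian fundamental group. If $k\in\pi_1Y$ is the singular fiber, then the regular fiber $h=k^q$ is central in $\pi_1Y$ and has slope $pq$ on $\partial X$. The class $[k]$ is primitive in $H_1(Y)\cong\ZZ^2$, and the homology of each boundary torus injects into $H_1(Y)$. Fix a non-trivial commutator $g\in\pi_1Y$. Then $\langle g,h\rangle\cong\ZZ^2$.

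At each crossing of $E$ a vertical \emph{crossing arc} joins the two strands. The faces of $E$, viewed as disks meeting along the crossing arcs, cut $X$ into an upper and a lower ball. The state surface $S_A$ consists of disks in the upper ball, one for each $A$-state circle, glued along the crossing arcs. We define $S_B$ in the same way, also in the upper ball. By Ozawa's theorem \cite{Oz}, these surfaces are $\pi_1$-injective and $\partial$-$\pi_1$-injective. Their slopes are $-2c_-(E)$ and $2c_+(E)$ \cite{Slopes}. The same holds if the disks are put in the lower ball.

Thus the lifts of $S_A$ to the universal cover $\widetilde X$ are planes, dual to a tree, and each meets a component of $\partial\widetilde X$ in at most one line. So $h$ translates an axis in this tree by $m_A$. Since $h$ is central, $\pi_1Y$ acts on the axis by translations, and this action factors through $H_1(Y)$. In particular $g$ fixes the axis pointwise. The same reasoning for $S_B$ gives:
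\begin{equation}\label{eq:B}
\begin{gathered}
\text{a loop in $X$ freely homotopic to an element of $\pi_1Y$ of class $s[k]$}\\
\text{meets $S_B$ at least $|s|\,m_B/q$ times.}
\end{gathered}
\end{equation}

From now on a \emph{circle} is an $A$-state circle of $E$. At a crossing, call the two corners merged by the $A$-resolution \emph{open} and the other two \emph{closed}. The two edges of $E$ at a closed corner lie on one circle. Those at an open corner lie on different circles, by adequacy.

Let $\cB$ be the tree whose vertices are the circles and the blocks of $\mathbb{G}_A(E)$, each block being joined to the circles it contains. If a circle $C$ is deleted from the union of all circles and segments, the remaining components correspond to the blocks at $C$. We call them the \emph{branches} at $C$. A branch cuts the disk on its side of $C$ into regions, and in each region exactly one face touches that branch. Therefore
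\begin{equation}\label{eq:forest}
\text{the graph joining each branch at $C$ to the faces it touches is a forest.}
\end{equation}

Consider maps $F$ from a torus $\TT$ to $X$ that identify $\pi_1\TT$ with $\langle g,h\rangle$ and are transverse to the crossing arcs and faces. The preimage of the crossing arcs and faces is a $4$-valent graph, possibly together with some closed curves. Call its vertices \emph{saddles}, its edges \emph{arcs}, and its complementary regions upper and lower \emph{cells}. An arc runs through a face from one corner to another. Assign to a closed corner its circle, and to an open corner the block containing its crossing. The \emph{track} of an arc is the geodesic in $\cB$ between the vertices assigned to its two corners.

Choose $F$ to minimize, in this order, the number of saddles, the number of closed curves, and the total length of the tracks. Every cell is then a disk. Otherwise a simple closed curve essential in a cell would map into a ball, and hence would bound a disk in $\TT$. Remapping this disk into the ball would remove saddles or closed curves. Since $\chi(\TT)=0$, there are twice as many arcs as cells.

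The boundary of a cell traces a closed path through the faces of $E$. At each saddle it moves between an open and a closed corner, across an edge of $E$. This edge is the under-edge for an upper cell and the over-edge for a lower cell. We say that the cell \emph{crosses} the circle containing that edge.

\begin{lem}\label{normal}
\begin{enumerate}[(a)]
\item The components of $F^{-1}(S_A)$ through saddles are $m_A$ parallel curves representing $g$.
\item A cell that crosses a circle does so exactly twice, at different crossings of $E$.
\item Orient the arcs of a cell along its boundary. If two of them lie in the same face, their tracks do not traverse any edge of $\cB$ in opposite directions.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Sigma_1,\dots,\Sigma_{m_A}$ be consecutive lifts of $S_A$ along the axis. Let $\lambda_i$ be the least number of intersections with crossing arcs of a loop in $\Sigma_i/\langle g\rangle$ representing $g$. In the cylinder $\mathbb{R}^2/\langle g\rangle$ covering $\TT$, the preimage of $\Sigma_i/\langle g\rangle$ separates the two ends, so it contains a curve representing $g$. Hence there are at least $\sum\lambda_i$ saddles. This bound is attained: map $m_A$ parallel curves to shortest loops, and map the annuli between them into the complement of $S_A$. This proves (a).

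It also shows that in the universal cover the curves lie in distinct lifts of $S_A$, and that each follows a geodesic in the tree of state disks of its lift. So an upper cell has at most one chord mapping to a given state disk, and the ends of that chord are at different crossings. This proves (b) for upper cells. For lower cells, put the disks of $S_A$ in the lower ball.

For (c), let the arcs run from $x$ to $y$ and from $x'$ to $y'$. Join them by a path in the cell and push its image across the face. They are replaced by arcs from $x$ to $y'$ and from $x'$ to $y$. If (c) failed, this would reduce the total length of the tracks.
\end{proof}

\subsection{Counting turns}
A cell determines a closed walk in $\cB$: join the circles it crosses, in order, by geodesics. Each geodesic belongs to one arc of the cell. If a circle is an interior vertex of the geodesic, the cell \emph{passes} that circle at the arc. If the cell crosses the same circle at both ends of the arc, it \emph{turns} at the arc. In that case we attach a new leaf to the circle and let the walk go out to it and back. Let $\cT$ be the tree covered by the walk.

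\begin{lem}\label{tree}
The cell crosses every circle $C$ in $\cT$. On each side of $C$, either it turns immediately, or its walk runs through distinct blocks $b_0,\dots,b_s$ at $C$, passing $C$ in distinct faces $f_1,\dots,f_s$. Consequently
\begin{equation}\label{eq:turns}
\#\mathrm{turns}=2+\#\mathrm{passes}+\sum_{\text{blocks }b\in\cT}(\operatorname{valence}(b)-2),
\end{equation}
and the terms of the sum are non-negative.
\end{lem}

\begin{proof}
As $\cB$ is a tree, the walk always returns to $C$ through the block by which it left. So consecutive passes of $C$ give a sequence $b_0,f_1,b_1,\dots,f_s,b_s$, in which $f_i$ touches the branches of the two distinct blocks $b_{i-1}$ and $b_i$. The track of the $i$-th arc contains $b_{i-1},C,b_i$, so $f_i\ne f_{i+1}$ by Lemma \ref{normal}(c). The sequence is therefore a path without backtracking in the forest \eqref{eq:forest}, and it has no repetitions. In particular it cannot close up, so $C$ is crossed.

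By Lemma \ref{normal}(b), the valence of $C$ in $\cT$ is two more than the number of times it is passed. Blocks are interior vertices of geodesics, so the leaves of $\cT$ are exactly the turns. Equation \eqref{eq:turns} is the usual count of the leaves of a tree.
\end{proof}

Call an arc \emph{open} or \emph{closed} if both its corners are of that kind, and \emph{mixed} otherwise. Around a cell, the open and closed arcs alternate once the mixed ones are ignored. So they are equal in number, on each cell and in total. Of the two cells along a mixed arc at most one turns, because they cross the same circle at the closed end and different circles at the open end.

Suppose that a cell turns at an open arc $e$ in a face $f$, crossing the circle $C$. We call the cell a \emph{source}, $e$ a \emph{base} of it, and the other cell along $e$ the \emph{target}. The two corners of $e$ are distinct by Lemma \ref{normal}(b). Let $\nu\subset f$ be a chord joining the midpoints of the two edges of $C$ that the source crosses. Seen from $f$, the over-edge is on the same side at every open corner. So for one orientation of $C$, each of these two edges comes immediately after its crossing. Thus $\nu$ separates the segments of the two crossings, and they lie in different branches at $C$. The target crosses the other circles of these two crossings. Hence \emph{the target passes $C$ at $e$} and does not turn there.

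\begin{lem}\label{count}
\begin{enumerate}[(a)]
\item All blocks in the trees $\cT$ have valence two. The only passes are those just described, one at each base.
\item A source has exactly one base, and it is the target at each of its other open arcs. It turns at all its closed arcs and at none of its mixed arcs. At each of its arcs except the base, the neighboring cell turns.
\item Any other cell has exactly two arcs at which the neighboring cell does not turn.
\end{enumerate}
\end{lem}

\begin{proof}
Counting all turns, first by cells and then by arcs, gives
$$2\,\#\mathrm{cells}+\#\mathrm{bases}\ \le\ \#\mathrm{turns}\ \le\ 2\,\#\mathrm{closed}+\#\mathrm{mixed}+\#\mathrm{bases}.$$
The two ends are equal, since $2\,\#\mathrm{closed}+\#\mathrm{mixed}=\#\mathrm{arcs}=2\,\#\mathrm{cells}$. Equality on the left proves (a). Equality on the right shows that both cells turn at each closed arc, and exactly one turns at each mixed arc.

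Suppose that a cell has $x$ bases, is the target at $y$ arcs, has $z$ other open arcs, and turns at $w$ mixed arcs. It has $x+y+z$ closed arcs, so \eqref{eq:turns} reads $(x+y+z)+x+w=2+y$. That is, $2x+z+w=2$. The neighboring cell fails to turn at exactly $x+z+w$ arcs. This proves (b) and (c).
\end{proof}

\subsection{Heights}
Co-orient the circles crossed by a cell so that, at each block of $\cT$, one of the two circles points toward the block and the other away from it. There are exactly two ways to do this. A \emph{height function} on the arcs of the cell is one that rises by $1$ on crossing a circle positively and falls by $1$ on crossing it negatively. It is unique up to sign and an additive constant. A difference of heights is the signed number of circles separating the two faces, so we may also speak of the height of a face visited by the cell. By Lemma \ref{count}(a), the local extrema occur exactly at the turns and passes.

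For a source $\gamma$, let $\eta_\gamma$ be the height function with a local minimum of value $0$ at the base. By Lemma \ref{count}(b) its extrema are the open and closed arcs. These alternate, so the local minima are the open arcs. At any local minimum other than the base, $\gamma$ passes a circle that points toward the face of that arc. It also crosses this circle, and so reaches a smaller height. Hence $\eta_\gamma>0$ everywhere except at the base.

\begin{lem}\label{meet}
Let $e$ be the base of a source $\gamma$. Let $\eta$ be the height function on the target $\omega$ with a local maximum of value $0$ at $e$. Then $\gamma$ and $\omega$ visit a common face $f'$ with $\eta(f')=\eta_\gamma(f')>0$.
\end{lem}

\begin{proof}
Let $f$, $C$ and $\nu$ be as above, and let $\Delta$ be the disk bounded by $C$ that does not contain $f$. Apart from its base, $\gamma$ traces a path in $\Delta$ between the ends of $\nu$.

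On the other side of $C$, the cell $\omega$ runs through $b_0,f_1,\dots,f_s,b_s$ as in Lemma \ref{tree}. Exactly one $f_i$ equals $f$, so the branches of $b_0$ and $b_s$ lie on opposite sides of $\nu$. Consider the arc by which $\omega$ enters this side of $C$. Its face touches the branch of $b_0$. If this face is not $f$, then $\omega$ enters on the same side of $\nu$ as $b_0$. If it is $f$, then $f=f_1$ by \eqref{eq:forest}, so the track of $e$ runs from $b_0$ to $C$. By Lemma \ref{normal}(c), the track of the entering arc does not run from $C$ to $b_0$. Hence this arc starts at a crossing of $b_0$, and again $\omega$ enters on the same side of $\nu$ as $b_0$. Likewise $\omega$ leaves on the same side as $b_s$.

The paths of $\gamma$ and $\omega$ in $\Delta$ thus have interleaved ends, so they visit a common face $f'\subset\Delta$. Both co-orientations make $C$ point into $\Delta$. The two trees intersect in a subtree, so the co-orientations agree on all common circles. These include the circles separating $f$ from $f'$.
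\end{proof}

The curves of Lemma \ref{normal}(a) cut the cylinder $\mathbb{R}^2/\langle g\rangle$ into annuli. Number the annuli consecutively, so that $h$ adds $m_A$. Each arc and each lower cell in the cylinder lies in one annulus, whose number we call its \emph{level}.

\begin{lem}\label{level}
All saddles of a lower source lie on one curve. Any other lower cell has saddles on both curves bounding its annulus. On each upper cell, the level is a height function.
\end{lem}

\begin{proof}
If an upper cell turns at an arc, then a chord in one of the curves joins the ends of the arc and cuts off a half-disk. With Lemma \ref{count}(b), this proves the first claim. It follows that both ends of an arc also lie on one curve when the upper cell passes there. Call all other arcs \emph{plain}. The remaining claims follow once we show that each plain arc joins two different curves.

Cut an annulus along its plain arcs. There are two kinds of pieces. The first is a lower cell that is not a source, with half-disks attached. It has two plain arcs, by Lemma \ref{count}(c). The second is a region between the chords of an upper cell, with any adjacent lower sources and their half-disks attached along their bases. Around such a region, the co-orientation of the chords switches between inward and outward exactly at the plain arcs, so their number is even. If some plain arc had both ends on one curve, an outermost such arc would cut off a piece with just one plain arc.
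\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{slopes}]
Let $\delta(f,f')\le v_B(E)$ be the number of $B$-state circles separating the faces $f$ and $f'$. It satisfies the triangle inequality and equals $1$ for faces sharing an edge. There is a path from $f$ to $f'$ in the upper ball that meets $S_B$ just $\delta(f,f')$ times, while paths in the lower ball miss $S_B$. Call an arc of a source $\gamma$ \emph{bad} if $\delta(f,f')>\eta_\gamma(f')$, where $f$ is the face of the base and $f'$ is the face of the arc.

\smallskip
{\bf Case 1.} Suppose that there are no bad arcs. We claim that from any lower cell we can cross an upper cell to another lower cell, raising the level by some $d>0$, so that the faces of entry and exit have $\delta\le d$.

If the lower cell has a saddle on the curve leading to the next level, we cross that curve beside the saddle, with $d=1$. Otherwise, by Lemma \ref{level}, it is a source $\gamma$, and the level on its target is a height function with a local maximum at the base. We cross the target to the face $f'$ of Lemma \ref{meet}, with $d=\eta_\gamma(f')$. This proves the claim.

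Repeat this move until a lower cell of $\TT$ recurs. We obtain a loop representing some $g^ih^j$ with $j>0$, along which the level rises by $jm_A$. Its image is homotopic to a loop meeting $S_B$ at most $jm_A$ times. Its class is $jq[k]$, so \eqref{eq:B} gives $m_B\le m_A$.

\smallskip
{\bf Case 2.} Suppose that there are bad arcs. Choose a source $\gamma$ and a bad arc $e$ of $\gamma$ whose height $d$ is least, and let $f,f'$ be as above. An adjacent arc of height $d-1$ would also be bad, so $e$ is a local minimum. It is not the base of $\gamma$, so it is the base of a source $\gamma'$ with target $\gamma$. Lemma \ref{meet} gives a face $f''$ with
$$\eta_{\gamma'}(f'')=d'>0\qquad\text{and}\qquad\eta_\gamma(f'')=d-d'\ge0 .$$
By minimality $\delta(f,f'')\le d-d'$, so $\delta(f',f'')>d'$. Thus $\gamma'$ has a bad arc of height $d'$, which forces $d'=d$. Then $\eta_\gamma(f'')=0$, so $f''=f$.

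So $\gamma'$ is in the same situation as $\gamma$, with $f$ and $f'$ exchanged. Iterating, we get a path through sources, alternately upper and lower, that crosses $f$ and $f'$ alternately. Each upper source changes the level by $\pm d$. The sign is $+$ if the arcs of entry and exit are local minima of the level, and $-$ if they are local maxima. All saddles of a lower source lie on one curve, so the sign is the same every time.

When a source recurs we therefore obtain a relation $u^n=g^ih^j$ with $j\ne0$. Here $u$ is freely homotopic to a loop that crosses $f$ and $f'$ once each, and meets $S_B$ at most $v_B(E)$ times.

In the fundamental group of a knot exterior, a non-cyclic centralizer of a non-trivial element lies in a conjugate of the fundamental group of a JSJ piece. This is due to Jaco--Shalen and Johannson; see \cite[Theorem 1.1]{Fr}. The centralizer of $g^ih^j$ contains $g$, $h$ and $u$, so these three fix a common vertex of the JSJ tree. Being trivial in $H_1(Y)$, the element $g$ is not peripheral in $Y$, so it fixes only the vertex of $\pi_1Y$. Hence $u\in\pi_1Y$. From $n[u]=jq[k]$ we see that $[u]$ is a non-zero multiple of $[k]$. Now \eqref{eq:B} gives $m_B/q\le v_B(E)$.
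\end{proof}

We can now prove the result stated in the introduction.

\begin{mainagain}
Let $K$ be a non-trivial adequate knot and let $p,q$ be coprime integers with $|q|\geq 2$. Then $c(K_{p,q})\geq q^2\,c(K)+1$.
\end{mainagain}

\begin{proof}
Let $D$ be an adequate diagram of $K$ and put $c=c(K)$. The integer $t=p-q\,\writhe(K)$ is not divisible by $q$, and after mirroring we may assume that $t<0$. Suppose that $K_{p,q}$ has a diagram $E$ with at most $q^2c$ crossings. By Proposition \ref{lower}, $E$ is adequate and
$$m_A=q\,|qc+t|,\qquad m_B=q\,(qc-t),\qquad v_B(E)<q\,v_B(D).$$
A $B$-state circle of $D$ meeting only one crossing would be a curl, giving a loop in $\mathbb{G}_A(D)$. So $v_B(D)\le c$. It follows that $m_B>m_A>0$ and $m_B>q^2c>q\,v_B(E)$, contrary to Theorem \ref{slopes}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{exact}]
The blackboard $2$-parallel of $D$, with one half twist added, is a diagram of $K_{p,2}$ with $4c(K)+1$ crossings. It is minimal by Theorem \ref{main}.
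\end{proof}

\begin{remark}\label{gap}
For $t<0$, the proof of \cite[Theorem 3.1]{KM} compares a hypothetical adequate diagram $E$ with the standard diagram of the cable. The latter is $B$-adequate and has $q\,v_B(D)$ state circles. That proof concludes that $v_B(E)=q\,v_B(D)$, on the ground that $v_B$ does not depend on the $B$-adequate diagram. However, adding a negative curl preserves $B$-adequacy and raises $v_B$ by one. The degree of the colored Jones polynomial determines $v_B-c$, and not $v_B$.

The standard diagram has $(q-1)|t|$ more crossings than $E$, so the correct value of $v_B(E)$ is the one in Proposition \ref{lower}. With this value, the two linear coefficients compared in \cite{KM} are equal. The same step is used for connected sums in \cite[Section 4]{KM}, and we do not treat that case here.
\end{remark}

\begin{remark}
The strict inequality can fail for links. In the Hopf link, replace one component by its $(1,2)$-cable and the other by two parallel copies. The result is the closure of the braid $(\sigma_1^2\sigma_2^2)^2$, an adequate diagram with exactly $2^2\cdot 2$ crossings.
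\end{remark}

\end{document}
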